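# Execution-time opacity problems in parametric timed automata with arbitrarily many clocks and parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

Parametric timed automata (PTAs) model real-time systems whose delays are unknown constants. Such a system is fully execution-time opaque if its total execution time never reveals whether a private location was visited. The existence of an opaque parameter valuation is undecidable already for one clock. We show that this undecidability requires loops that are bounded parametrically from both sides. We call a PTA without such loops *one-sided*; this class contains all U-PTAs and all L-PTAs. For one-sided PTAs over dense time, with any number of clocks and integer parameters, we prove that the whole reachability relation is effectively definable in linear arithmetic, with the parameters as free variables. This extends the Comon–Jurski theorem, and yields exact synthesis for opacity, deadlock-freeness and unavoidability. For arbitrary L/U-PTAs, where full opacity emptiness is undecidable, we obtain exact synthesis outside a computable set of valuations of arbitrarily small density. Finally, we show that the first result fails for rational parameters, and the second for general PTAs.

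## 1 Introduction

The time a system takes to answer can disclose which branch of its code was executed. *Opacity* formalizes the absence of such leaks: whatever an attacker observes must be compatible with both a secret and a non-secret behavior. For timed automata (TAs) [AD94], opacity is undecidable when the attacker sees timed sequences of actions [Cas09].

*Execution-time opacity* (ET-opacity) [ALMS22, ALLMS23] considers an attacker who sees only the total duration of a run. A TA is *fully ET-opaque* when the runs that visit a private location and those that avoid it have the same set of durations. This property is decidable. A designer, however, also wants to know how to choose the delays so that it holds. The question is naturally stated for parametric timed automata (PTAs) [AHV93], in two forms: deciding whether an opaque parameter valuation exists (FOE), and computing all such valuations (FOS).

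André, Arcile and Lefaucheux [AAL24] solve both problems for one clock and one integer parameter, and prove FOE undecidable for one clock and sufficiently many parameters. Tan and Wang [TW26] show that even reachability is undecidable with two clocks and two parameters. Bounding the numbers of clocks and parameters therefore leaves very little room.

### 1.1 Contributions

We leave both numbers unbounded and look instead at how parameters constrain loops. A PTA is *one-sided* if no strongly connected component places both a parametric lower bound and a parametric upper bound on the clocks it resets. Constant bounds are unrestricted, and so are bounds on clocks that the component does not reset. For integer parameters over dense time, we obtain the following results.

1. **The reachability relation of a one-sided PTA is effectively definable in linear arithmetic**, uniformly in the parameters (Theorem 1).
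2. **FOE is decidable and FOS is solvable for one-sided PTAs** (Corollary 1). The same holds for weak and existential ET-opacity, deadlock-freeness and unavoidability (Corollaries 1 and 2).
3. **For every L/U-PTA and every $\varepsilon>0$, FOS can be solved exactly on a semilinear set of valuations of density at least $1-\varepsilon$** (Theorem 2).

Section 6 shows that these statements fail for rational parameters, for $\varepsilon=0$, and, in the case of the third, for general PTAs.

The main difficulty is that opacity compares *exact* durations, so a run cannot simply be shortened. We rewrite runs while preserving their duration. In a one-sided PTA, the rewriting leaves only boundedly many parametric constraints to be checked individually. In an L/U-PTA, it needs a margin on the constraints, and a counting argument shows that this margin makes no difference for most valuations.

### 1.2 Related works

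In L/U-PTAs [HRSV02], each parameter acts only as a lower bound or only as an upper bound. L-PTAs and U-PTAs have a single kind of parameter. Bozzelli and La Torre [BL09] decide several problems on accepting runs for these classes, and compute the valuations admitting such a run for L-PTAs and U-PTAs. Those properties are monotone in the parameters. Full ET-opacity is not, and FOE is undecidable for L/U-PTAs [ALMS22]. So are the emptiness problems for unavoidability [JLR15] and deadlocks [AL17], although flat TCTL becomes decidable without invariants [ALR18]. To our knowledge, FOE was not known to be decidable for U-PTAs or for L-PTAs.

Comon and Jurski [CJ99] proved that the reachability relation of a TA is definable in linear arithmetic. We borrow two ideas from the proof of Fränzle et al. [FQSW20]: remembering initial values in copies of the clocks, and counting time units with Parikh's theorem. Our tracking of fractional parts is a standard variant of regions (see also [BBLS15]). Iterating a cycle that resets every active counter is familiar from distance desert automata [Kir05] and R-automata [AKY08], where it serves to decide boundedness.

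Section 2 gives the definitions, and Section 3 encodes runs by a discrete model. Section 4 treats one-sided PTAs and Section 5 treats L/U-PTAs. Section 6 contains the negative results, and Section 7 concludes. Proofs that are sketched or omitted in the text are given in full in Appendix B.

## 2 Preliminaries

### 2.1 Parametric timed automata

We use the model of [AAL24] and omit actions. A PTA $\mathcal A$ has:

- a finite set of locations, among them three distinct ones $\ell_0$ (initial), $\ell_{\rm priv}$ (private) and $\ell_f$ (final);
- a finite set $\mathbb X$ of clocks, and parameters $p_1,\dots,p_M$;
- an invariant $I(\ell)$ for each location $\ell$;
- finitely many edges $(\ell,g,R,\ell')$, with a guard $g$ and a set $R\subseteq\mathbb X$ of clocks to reset.

Guards and invariants are conjunctions of *upper bounds* $x<t$, $x\le t$ and *lower bounds* $x>t$, $x\ge t$. Here $t=\sum_i\alpha_ip_i+\gamma$ has integer coefficients. An equality counts as two bounds.

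A valuation $v\in\mathbb N^M$ turns $\mathcal A$ into a TA $v(\mathcal A)$. Its states are the pairs $(\ell,\mu)$, where $\mu\in\mathbb R_{\ge0}^{\mathbb X}$ satisfies $I(\ell)$. A delay increases all clocks by the same real amount. An edge can be taken when its guard holds, and sets the clocks of $R$ to $0$. A *step* is a delay followed by an edge, and a *run* is a sequence of steps from $(\ell_0,\vec 0)$.

The *reachability relation* from $\ell$ to $\ell'$ is the set of tuples $(v,\mu,\mu',d)$ such that, in $v(\mathcal A)$, some finite sequence of delays and edges of total duration $d$ leads from $(\ell,\mu)$ to $(\ell',\mu')$.

We call a bound *parametric* if some $\alpha_i$ is positive. The term of any other bound is at most $\gamma$ on $\mathbb N^M$.

**Definition 1 (One-sided PTA).** Let $S$ be a strongly connected component (SCC) of the location graph. A bound on a clock $x$ is *recurrent in $S$* if it occurs in an invariant of $S$ or on an edge inside $S$, and some edge inside $S$ resets $x$. A PTA is *one-sided* if no SCC has both a recurrent parametric upper bound and a recurrent parametric lower bound.

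**Definition 2 (L/U-PTA [HRSV02]).** A PTA is an *L/U-PTA* if there is $u\in\{-1,1\}^M$ such that $u_i\alpha_i\ge0$ in every upper bound and $u_i\alpha_i\le0$ in every lower bound, for all $i$. It is a *U-PTA* if one can take $u=(1,\dots,1)$, and an *L-PTA* if one can take $u=(-1,\dots,-1)$.

A U-PTA has no parametric lower bound and an L-PTA has no parametric upper bound, so both are one-sided.

### 2.2 Linear arithmetic

*Linear arithmetic* is the first-order theory of $(\mathbb R,\mathbb Z,+,<,0,1)$. It is decidable, and its definable sets of integer vectors are the semilinear sets (Appendix A). Throughout, "definable" means that a defining formula can be computed.

The *density* of $G\subseteq\mathbb N^M$ is $\lim_{N\to\infty}|G\cap[0,N]^M|/(N+1)^M$, when this limit exists.

### 2.3 Execution-time opacity problems

Consider the runs of $v(\mathcal A)$ that end on their first visit to $\ell_f$. Let $\mathrm{Priv}(v)$ be the set of durations of those that visit $\ell_{\rm priv}$, and $\mathrm{Pub}(v)$ the set of durations of the others.

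**Definition 3 (ET-opacity [ALLMS23]).** The TA $v(\mathcal A)$ is *fully* ET-opaque if $\mathrm{Priv}(v)=\mathrm{Pub}(v)$. It is *weakly* ET-opaque if $\mathrm{Priv}(v)\subseteq\mathrm{Pub}(v)$, and *$\exists$-ET-opaque* if the two sets intersect.

> **Full ET-opacity emptiness (FOE).** Input: a PTA $\mathcal A$. Problem: decide whether some $v$ makes $v(\mathcal A)$ fully ET-opaque.

> **Full ET-opacity synthesis (FOS).** Input: a PTA $\mathcal A$. Problem: compute the set of all such $v$.

**Example 1.** Take clocks $x,y$ and parameters $p,q$. Location $\ell_0$ has a self-loop guarded by $2\le x\le p$, and $\ell_{\rm priv}$ has a self-loop guarded by $x\ge p$. Both loops reset $x$. An edge guarded by $y=0$ leads from $\ell_0$ to $\ell_{\rm priv}$. Both locations have an edge to $\ell_f$ guarded by $x=0\wedge y\ge q$. This PTA is one-sided, but it is not an L/U-PTA. We have

$$\mathrm{Priv}(v)=(\{0\}\cup[p,\infty))\cap[q,\infty),\qquad \mathrm{Pub}(v)=\bigcup_{i\ge0}[2i,pi]\cap[q,\infty).$$

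It is fully ET-opaque exactly when $p\ge3$ and $q\ge\max(p,4)$.

## 3 Encoding runs by bracket automata

A bound restricts the time between a reset and a test. We make these time spans explicit in a finite automaton.

**Definition 4 (Bracket automaton).** A *bracket automaton* $\mathcal B$ is a finite automaton with a finite set of *channels*, each of which is *upper*, *lower* or *output*. A transition is silent, or is a *tick*, or carries a bracket $[_j$ or $]_j$ of a channel $j$. We require the following.

- Each state has a set of *open* channels, which is empty for the initial and final states.
- A transition $[_j$ opens the closed channel $j$, and a transition $]_j$ closes the open channel $j$. Nothing else changes the set of open channels.
- Every accepting path opens each output channel exactly once.

The *duration* of a path is its number of ticks. A *$j$-interval* is a factor that goes from a bracket $[_j$ to the next $]_j$, and its *length* is its duration. A *cycle* is any closed path.

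Let $t$ assign an integer *threshold* $t_j$ to each non-output channel. An accepting path is *$t$-valid* if its $j$-intervals have length at most $t_j$ for upper $j$, and at least $t_j$ for lower $j$. Its *outputs* are the lengths of its output intervals. We write

$$\mathrm{Out}(\mathcal B)=\{(t,o)\mid \text{some $t$-valid accepting path has outputs } o\}.$$

We call $\mathcal B$ *one-sided* if no SCC contains both an upper and a lower bracket.

**Proposition 1.** *Let $\mathcal A$ be a PTA in which $\ell_f$ has no outgoing edge. One can compute a bracket automaton $\mathcal B$ with one output channel per clock, terms $t_j(v)$ for its other channels, and, for each final state, a total preorder on symbols $0,\varphi,(\varphi_x)_{x\in\mathbb X}$, with the following properties.*

1. *A run of $v(\mathcal A)$ enters $\ell_f$ with clock values $\mu$ if and only if there are a $t(v)$-valid accepting path with outputs $(n_x)$, and reals $\varphi,\varphi_x\in[0,1)$ ordered as its last state prescribes, such that $\mu(x)=n_x+\varphi-\varphi_x$ for all $x$. If $x$ is never reset, then $\varphi_x=0$ and $n_x$ is the duration of the path.*
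2. *The term of an upper (resp. lower) channel is constant, or differs by a constant from the term of an upper (resp. lower) bound of $\mathcal A$.*
3. *If $\mathcal A$ is one-sided, then no SCC of $\mathcal B$ contains brackets of both an upper and a lower channel whose terms have a positive parameter coefficient.*

We use two elementary constructions on bracket automata.

**Fixing a channel.** If $t_j$ is a known constant $c\ge0$, we store the current length of the $j$-interval in the state, capped at $c+1$. We check the threshold directly and make the brackets of $j$ silent. All negative thresholds behave alike and need no new states: we forbid $[_j$ if $j$ is upper, and ignore $j$ if it is lower. Cycles of the new automaton project to cycles of the old one, so one-sidedness is preserved.

**Counting.** Suppose that a finite automaton reads accepting paths and nondeterministically distinguishes at most $N$ numbered factors, for a fixed $N$. Then the set of possible vectors of their durations is definable. To see this, replace each tick by one letter for each distinguished factor that contains it, and apply Parikh's theorem. Further letters can record which numbers are used, and for which channels.

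The next lemma provides cycles that can be repeated without violating a lower bound. From now on, $n$ is the number of states and $k$ the number of channels.

**Lemma 1.** *Suppose that all lower intervals of an accepting path have length greater than $(2k+1)n$. Then each of its factors of duration $(2k+1)n$ contains a cycle that has no lower bracket and has duration between $1$ and $n$.*

*Proof.* The factor contains no complete lower interval, so it has at most two brackets of each lower channel. These brackets cut it into at most $2k+1$ pieces, and one piece has at least $n$ ticks. Consider the first state of that piece and the states just after its first $n$ ticks. Two of these $n+1$ states coincide. ∎

## 4 Decidability of FOE and FOS for one-sided PTAs

In this section, we:

1. put the paths of a one-sided bracket automaton in normal form (Section 4.1);
2. deduce that the reachability relation is definable (Section 4.2);
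3. solve the synthesis problems (Section 4.3).

### 4.1 A normal form for paths

Set
$$C=(2k+4)(k+2)n^2,\qquad N=n\bigl(1+(n+2)^{k+1}+k(n^3+1)\bigr).$$
An upper interval is *long* if its length exceeds $C$. An interval is *critical* if it is a lower interval or a long upper interval.

**Proposition 2.** *Let $\mathcal B$ be one-sided, and let all thresholds in $t$ be at least $C$. For every $t$-valid accepting path, there is one with the same outputs and at most $N$ critical intervals.*

*Sketch of proof.* In an SCC with only lower brackets, we replace a factor by a power of a bracket-free cycle of the same total duration. This merges intervals, which cannot violate a lower bound. In an SCC with only upper brackets, we find a short cycle that has a bracket of every channel active in some factor. We shorten that factor and recover the lost time by repeating the cycle. This creates only short intervals. ∎

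**Proposition 3.** *If $\mathcal B$ is one-sided, then $\mathrm{Out}(\mathcal B)$ is definable.*

*Proof.* We use induction on the number of non-output channels.

First consider the vectors $t$ whose thresholds are all at least $C$. A finite automaton distinguishes the output intervals and at most $N$ further intervals. Using counters capped at $C+1$, it checks that every remaining interval is upper and has length at most $C$. By counting, the lengths of the distinguished intervals form a definable set. We add the threshold inequalities for these intervals. The resulting formula is sound because the remaining intervals are valid, and it is complete by Proposition 2. This also covers the base case.

Otherwise some $t_j$ is negative or belongs to $\{0,\dots,C-1\}$. In each of these finitely many cases, we fix channel $j$ and apply the induction hypothesis. ∎

### 4.2 Definability of the reachability relation

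**Theorem 1.** *The reachability relation between any two locations of a one-sided PTA is definable in linear arithmetic.*

*Proof.* Let $\ell,\ell'$ be the two locations. Add a clock $z$ and a copy $\bar x$ of each clock $x$. Add a new initial location with, for each $x$, an unguarded self-loop that resets $x$ and $\bar x$. Connect it to $\ell$ by an edge that resets $z$. Connect $\ell'$ by an unguarded edge to a new final location. The resulting PTA is one-sided.

The self-loops can produce any clock valuation $\mu$ on entering $\ell$. On entering the new final location, $\bar x-z$ equals $\mu(x)$, the clock $z$ equals the duration $d$, and $x$ equals $\mu'(x)$. It therefore suffices to define the clock values on entering that location.

Apply Proposition 1. A term $t_j(v)$ without a positive parameter coefficient is bounded above. It is thus negative or takes one of finitely many nonnegative values. Distinguish these cases and fix all such channels. By item 3, each resulting bracket automaton is one-sided, so Proposition 3 applies. Substituting the terms $t_j(v)$ and using item 1 gives the formula. ∎

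### 4.3 Solving the synthesis problems

Following [AAL24], we separate private and public runs. First delete the edges leaving $\ell_f$. To obtain $\mathcal A^{\rm pub}$, delete $\ell_{\rm priv}$. To obtain $\mathcal A^{\rm priv}$, record in the locations whether $\ell_{\rm priv}$ has been visited, and allow entering $\ell_f$ only if it has. Both constructions preserve one-sidedness, since cycles project to cycles of $\mathcal A$. They also preserve the L/U property.

**Corollary 1.** *For a one-sided PTA, the sets of fully, weakly and $\exists$-ET-opaque valuations are effectively semilinear. In particular, FOE is decidable and FOS is solvable for U-PTAs and L-PTAs with any number of clocks and parameters.*

*Proof.* Apply Theorem 1 to $\mathcal A^{\rm priv}$ and $\mathcal A^{\rm pub}$, and compose with one edge into $\ell_f$. This defines the relations $d\in\mathrm{Priv}(v)$ and $d\in\mathrm{Pub}(v)$. Each opacity notion is a first-order condition on these relations. ∎

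A run is *deadlocked* if no step extends it. A set $T$ of locations is *unavoidable* if every infinite run and every deadlocked run visits $T$.

**Corollary 2.** *For a one-sided PTA, the valuations without a deadlocked run form an effectively semilinear set. So do the valuations that make a given set $T$ unavoidable.*

*Proof.* Single steps are definable, so the first claim follows from Theorem 1.

For the second, assume $\ell_0\notin T$ and delete the locations of $T$. We must express that the remaining automaton has no run deadlocked in the original one, and no infinite run. The first condition is definable as before. An infinite run exists if and only if some run visits two region-equivalent states at different positions, because region equivalence is a time-abstract bisimulation of finite index [AD94]. Region equivalence is definable with the maximal constant as a variable, so this condition is definable too. ∎

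**Remark 1 (complexity).** These procedures are elementary. The initial bracket automata have exponentially many states and polynomially many channels. Each induction step of Proposition 3 increases the number of states polynomially, and Parikh images have formulas of polynomial size [VSS05]. The formula of Theorem 1 therefore has at most doubly exponential size. Full ET-opacity is coNEXPTIME-complete already without parameters [DL26].

## 5 Solving FOS for L/U-PTAs on almost all valuations

Two-sided loops destroy definability. A self-loop that is guarded by $p\le x\le q$ and resets $x$ produces the durations $\bigcup_i[ip,iq]$, and for $p=q$ this expresses divisibility. We now show that, in an L/U-PTA, such effects are confined to a small set of valuations.

In this section, bracket automata have no output channel. We write $D(t)$ for the set of durations of $t$-valid accepting paths, and we set $\Lambda=n!$.

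### 5.1 Short and long execution times

Durations comparable to the thresholds cause no difficulty.

**Lemma 2.** *Fix $K\ge1$. The set of triples $(t,m,d)$ such that $m\ge2$, all thresholds are at least $m$, $d\le Km$ and $d\in D(t)$ is definable.*

*Proof.* A path of duration at most $Km$ can be cut into $2K$ pieces, each of duration less than $m$. An interval contained in one piece is valid exactly when it is upper, which a finite automaton can check. At most $2Kk$ intervals cross a cut. Apply counting to these intervals and to the pieces, and add the required inequalities. ∎

Long durations are periodic, up to a margin on the thresholds. Let $t^{+m}$ be obtained from $t$ by adding $m$ to the upper thresholds and subtracting $m$ from the lower ones.

**Lemma 3.** *From $n$, $k$ and an integer $B\ge1$, one can compute $K$ and $m_0\ge\max(2,\Lambda)$ with the following property. Let $m\ge m_0$, and let all thresholds lie in $[m,Bm]$. If $d\in D(t)$, if $d,d'\ge Km$, and if $d'\equiv d\pmod\Lambda$, then $d'\in D(t^{+m})$.*

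*Sketch of proof.* Cut the path into blocks that last longer than every threshold. At each cut, record the state and the ages of the open intervals, to precision about $m/3$. The number of possible records does not depend on $m$. Blocks can be rearranged along equal records at a small cost in margin, which gives a duration within $O(m)$ of $d'$. The remainder is spread over the blocks using Lemma 1. ∎

The constant $K$ depends on $B$, but the period $\Lambda$ does not. The counting argument below relies on this.

### 5.2 Exact synthesis outside a set of small density

**Theorem 2.** *Given an L/U-PTA and a rational $\varepsilon>0$, one can compute a semilinear set $G\subseteq\mathbb N^M$ of density at least $1-\varepsilon$ on which the relations $d\in\mathrm{Priv}(v)$ and $d\in\mathrm{Pub}(v)$ are definable. Hence the fully, weakly and $\exists$-ET-opaque valuations in $G$ form effectively semilinear sets.*

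*Sketch of proof.* Moving $v$ in the direction $u$ of Definition 2 only adds runs. Along each line in that direction, the set of residues modulo $\Lambda$ of the durations near $Km$ can therefore change at most $\Lambda$ times. Away from these changes, the margin in Lemma 3 has no effect, and the long durations are exactly periodic. Lemma 2 describes the short ones. ∎

**Corollary 3.** *The set of fully ET-opaque valuations of an L/U-PTA has a density, which can be computed to any precision.*

*Proof.* The intersection of this set with $G$ is semilinear, so it has a computable density $\delta$. The lower and upper densities of the whole set lie in $[\delta,\delta+\varepsilon]$, and $\varepsilon$ is arbitrary. ∎

## 6 Undecidability beyond these classes

The undecidability proof of [AAL24] uses one clock and self-loops with two parametric bounds. One-sidedness therefore cannot be dropped from Corollary 1. The exceptional set of Theorem 2 cannot be made empty either, as the following integer version of a result of [ALMS22] shows.

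**Proposition 4.** *FOE is undecidable for L/U-PTAs with integer parameters.*

**Remark 2.** Corollary 3, and hence Theorem 2, fails for general PTAs. The three-clock PTA of [BBLS15, Section 3] simulates a Minsky machine whenever its parameter $p$ exceeds the counter values. Its target is reachable for all large $p$ if the machine halts, and for no $p$ otherwise. Take the target as $\ell_f$ and make every run private. The opaque valuations then have density $0$ if the machine halts, and density $1$ otherwise.

Finally, the restriction to integer parameters is necessary.

**Proposition 5.** *FOE is undecidable for U-PTAs with three clocks and parameters in $\mathbb Q_{\ge0}$.*

*Sketch of proof.* After $\nu$ iterations of a loop guarded by $T\le x\le T+p$, the accumulated excess over $\nu T$ ranges over $[0,\nu p]$. When $\nu p<1$, an equality between sets of durations can compare this product with another parameter. This encodes Hilbert's tenth problem. ∎

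## 7 Conclusion and perspectives

We proved that one-sided PTAs have a definable reachability relation, which makes exact synthesis possible with arbitrarily many clocks and parameters. For L/U-PTAs, exact opacity synthesis remains possible on all but an arbitrarily small fraction of the valuations. Table 1 summarizes the results.

| Class | Parameters | FOE | FOS |
|---|---|---|---|
| One-sided, including U-PTAs and L-PTAs | integer | decidable (Cor. 1) | semilinear (Cor. 1) |
| L/U-PTAs | integer | undecidable (Prop. 4) | exact on density $\ge1-\varepsilon$ (Th. 2) |
| General PTAs | integer | undecidable [AAL24] | density not approximable (Rem. 2) |
| U-PTAs | rational | undecidable (Prop. 5) | no representation with decidable emptiness (Prop. 5) |

*Table 1: Full ET-opacity with arbitrarily many clocks and parameters.*

Theorem 2 gives no information outside $G$, and all the opaque valuations of a given L/U-PTA may lie there. We do not know whether this theorem extends from execution times to the whole reachability relation. The exact complexity of FOE for one-sided PTAs is also open.

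## References

- [AAL24] É. André, J. Arcile, E. Lefaucheux. Execution-time opacity problems in one-clock parametric timed automata. FSTTCS 2024. arXiv:2410.01659.
- [AD94] R. Alur, D. Dill. A theory of timed automata. *Theoret. Comput. Sci.* 126, 1994.
- [AHV93] R. Alur, T. Henzinger, M. Vardi. Parametric real-time reasoning. STOC 1993.
- [AKY08] P. Abdulla, P. Krčál, W. Yi. R-automata. CONCUR 2008.
- [AL17] É. André, D. Lime. Liveness in L/U-parametric timed automata. ACSD 2017.
- [ALLMS23] É. André, E. Lefaucheux, D. Lime, D. Marinho, J. Sun. Configuring timing parameters to ensure execution-time opacity in timed automata. arXiv:2310.20392, 2023.
- [ALMS22] É. André, D. Lime, D. Marinho, J. Sun. Guaranteeing timed opacity using parametric timed model checking. *ACM TOSEM* 31, 2022.
- [ALR18] É. André, D. Lime, M. Ramparison. TCTL model checking lower/upper-bound parametric timed automata without invariants. FORMATS 2018.
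- [BBLS15] N. Beneš, P. Bezděk, K. Larsen, J. Srba. Language emptiness of continuous-time parametric timed automata. ICALP 2015. arXiv:1504.07838.
- [BL09] L. Bozzelli, S. La Torre. Decision problems for lower/upper bound parametric timed automata. *Formal Methods Syst. Des.* 35, 2009.
- [Cas09] F. Cassez. The dark side of timed opacity. ISA 2009.
- [CJ99] H. Comon, Y. Jurski. Timed automata and the theory of real numbers. CONCUR 1999.
- [DL26] S. Dépernet, E. Lefaucheux. Execution-time opacity in (controllable) timed automata is hard. arXiv:2610.15478, 2026.
- [FQSW20] M. Fränzle, K. Quaas, M. Shirmohammadi, J. Worrell. Effective definability of the reachability relation in timed automata. *Inform. Process. Lett.* 153, 2020.
- [HRSV02] T. Hune, J. Romijn, M. Stoelinga, F. Vaandrager. Linear parametric model checking of timed automata. *J. Log. Algebr. Program.* 52–53, 2002.
- [JLR15] A. Jovanović, D. Lime, O. Roux. Integer parameter synthesis for real-time systems. *IEEE Trans. Softw. Eng.* 41, 2015.
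- [Kir05] D. Kirsten. Distance desert automata and the star height problem. *RAIRO Theor. Inform. Appl.* 39, 2005.
- [Mat70] Yu. Matiyasevich. Enumerable sets are Diophantine. *Soviet Math. Dokl.* 11, 1970.
- [Par66] R. Parikh. On context-free languages. *J. ACM* 13, 1966.
- [TW26] H. Tan, X. Wang. Discrete-time reachability in parametric timed automata is undecidable with two clocks and two parameters. arXiv:2612.39773, 2026.
- [VSS05] K. Verma, H. Seidl, T. Schwentick. On the complexity of equational Horn clauses. CADE 2005.
- [Wei99] V. Weispfenning. Mixed real-integer linear quantifier elimination. ISSAC 1999.

## A Recalling classical results

**Parikh's theorem [Par66].** The vectors of letter counts of the words of a regular language form an effectively semilinear set.

**Quantifier elimination [Wei99].** Linear arithmetic has effective quantifier elimination once the integer-part function and multiplication by rational constants are added. It is therefore decidable, and its definable sets of integer vectors are effectively semilinear.

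**Densities.** By Presburger quantifier elimination, a semilinear subset of $\mathbb N^M$ is effectively a finite disjoint union of sets $P\cap(b+q\mathbb Z^M)$, where $P\subseteq\mathbb R_{\ge0}^M$ is a nonempty intersection of finitely many open or closed rational half-spaces. The density of such a set is $q^{-M}$ times the volume of the part of the recession cone of $P$ inside $[0,1]^M$. Every semilinear set thus has a computable rational density.

## B Proof of results

### B.1 Proof of Proposition 1

*Invariants.* Take a fresh clock $w$, which will have no output channel. Replace each edge $(\ell,g,R,\ell')$ by the two edges
$$(\ell,\ g\wedge I(\ell),\ R\cup\{w\},\ \ell'')\qquad\text{and}\qquad(\ell'',\ w=0\wedge I(\ell'),\ \emptyset,\ \ell'),$$
where $\ell''$ is fresh. Enter $\ell_0$ from a fresh initial location by an edge guarded by $w=0\wedge I(\ell_0)$. Invariants are convex, so they can now be dropped. The two halves of an edge lie inside an SCC only if the original edge did, so one-sidedness is preserved.

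*Phases.* A run is now a path of the location graph with nondecreasing timestamps that satisfy the guards. The *phase* of a timestamp is its fractional part. Let $\varphi$ be the current phase and $\varphi_x$ the phase of the last reset of $x$. Time $0$ counts as a reset of every clock.

A state of $\mathcal B$ stores the location and the preorder of $0$, $\varphi$ and the $\varphi_x$. There are three kinds of moves.

- A silent move takes $\varphi$ to a higher position in the preorder.
- A tick represents reaching the next integer time, and sets $\varphi$ to $0$.
- An edge sets $\varphi_x$ to $\varphi$ for each clock $x$ that it resets.

Every timestamped path gives a sequence of moves. Conversely, every sequence of moves is realized by timestamps, because $[0,1)$ is densely ordered and has no largest element. Applying an increasing bijection of $[0,1)$ to all phases gives another realization. The final phases can therefore be any reals ordered as in the last state. In every realization,
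$$x=n_x+\varphi-\varphi_x,\tag{1}$$
where $n_x$ is the number of ticks since the last reset of $x$.

*Guards.* We have $|\varphi-\varphi_x|<1$, and all terms take integer values. By (1), an upper bound on $x$ with term $t$ is equivalent to $n_x\le t+c$, and a lower bound is equivalent to $n_x\ge t+c$. The constant $c\in\{-1,0,1\}$ depends only on the comparison symbol and the sign of $\varphi-\varphi_x$, so the state determines it.

Create one channel $j$ for each edge, each bound in its guard, and each value of $c$. Its term is $t+c$, and it is upper or lower according to the bound. Taking the edge with this value of $c$ is a *test* of $j$.

At each reset of $x$, the automaton guesses which channels of $x$ will be tested before $x$ is reset again or the run ends. It opens exactly these channels. It closes a lower channel at its first test and an upper channel at its last test. The guesses are verified with finite memory, and on each edge the tests precede the resets. Since $n_x$ does not decrease between resets, all these tests succeed exactly when the intervals are valid.

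The output channel of $x$ is opened at the last reset of $x$, which is also guessed and verified. It is closed on entering $\ell_f$, after which the path ends. Items 1 and 2 follow.

*Cycles.* A cycle that contains a bracket of $j$ contains both $[_j$ and $]_j$. The openings at time $0$ are made on fresh states that lie on no cycle. Hence the cycle projects to a closed walk of the PTA that contains both the edge defining $j$ and a reset of the corresponding clock. If one SCC of $\mathcal B$ contains brackets of two channels, a single cycle passes through both. Their bounds are then recurrent in the same SCC of the PTA. This proves item 3. ∎

### B.2 Proof of Proposition 2

Among the $t$-valid accepting paths with the given outputs, choose one with the fewest critical intervals. It consists of at most $n$ segments, each inside an SCC, separated by at most $n-1$ transitions.

No segment contains an output bracket. Otherwise, inserting a cycle through that bracket would give an accepting path that opens an output channel twice. The brackets of each segment are therefore all lower or all upper. We bound the number of critical intervals that close in a segment.

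**Segments with lower brackets.** Suppose that the segment contains more than $n^3$ complete intervals of one channel. Since $C>(2k+1)n$, Lemma 1 gives in each of them a bracket-free cycle of some duration $\lambda\in[1,n]$. Label the interval by the starting state $q$ of this cycle, by $\lambda$, and by the starting time of the cycle modulo $\lambda$. There are at most $n^3$ labels, so two intervals have the same label.

Let $a$ and $b$ be the starting positions of their cycles, with $a$ before $b$. The duration between $a$ and $b$ is a multiple of $\lambda$. Replace the factor between them by the power of the first cycle that has the same duration.

This erases the brackets between $a$ and $b$, all of which are lower, and leaves the time of every other bracket unchanged. The same channels are open at $a$ and at $b$. Each interval of the new path is thus either unchanged in length, or obtained by merging a lower interval open at $a$ with the one open at $b$. Merging cannot shorten it. The new path is valid, has the same outputs, and has fewer critical intervals. This is a contradiction.

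Hence at most $k(n^3+1)$ intervals close in the segment.

**Segments with upper brackets.** Call the closing bracket of a long interval a *mark*. Suppose that the segment contains at least $(n+2)^{k+1}$ marks. The *colors* of a factor are the channels that have a bracket in it, together with an extra color if it contains a tick.

*Step 1: finding a uniform factor.* We claim that there is a factor $f=f_1\cdots f_{n+2}$ such that every $f_i$ contains a mark and has the same colors as $f$.

Start with a factor that has $(n+2)^i$ marks and at most $i$ colors, where $i=k+1$. Split it into $n+2$ factors with $(n+2)^{i-1}$ marks each. If one of them has fewer colors than the whole, continue with that factor and with $i-1$. A factor containing a mark has at least one color, so the process stops at some $i\ge1$. This proves the claim.

Consider a mark in $f_2$. Its channel also has a bracket in $f_1$, so its opening bracket lies in $f$. Thus $f$ contains a complete long interval. In particular, every $f_i$ contains a tick.

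*Step 2: finding a short cycle.* Two of the $n+1$ boundaries between the $f_i$ have the same state $q$. The factor between them is a cycle with all the colors of $f$. Keep one transition of each color, and remove all cycles from the at most $k+2$ remaining stretches. We obtain a cycle $\gamma$ at $q$ with exactly the colors of $f$ and with fewer than $h=(k+2)n$ transitions. Its duration $\lambda$ lies in $[1,h]$.

*Step 3: rewriting the factor.* In $f$, protect the first and the last bracket of each channel that occurs. These lie in $f_1$ and $f_{n+2}$ respectively. Also protect one of the boundaries with state $q$. This divides $f$ into at most $2k+2$ stretches.

Within each stretch, repeatedly delete a nonempty cycle whose duration is a multiple of $\lambda$. When this is no longer possible, the stretch visits each pair (state, elapsed time modulo $\lambda$) at most once. The remaining path therefore has duration at most $(2k+2)nh$.

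The deleted duration is $e\lambda$ for some $e\ge0$. Insert $\gamma^e$ at the protected boundary. The resulting path $f'$ has the same end states and the same duration as $f$.

*Step 4: validity.* Substitute $f'$ for $f$. Channels without a bracket in $f$ have none in $f'$, and their intervals keep their lengths. These include all lower and output channels.

Let $j$ be any other channel. Its first bracket is retained and is no farther from the start of the factor than before. Its last bracket is retained and is no farther from the end. So the $j$-intervals that cross an end of the factor do not grow.

A $j$-interval inside $f'$ cannot have a whole copy of $\gamma$ between its brackets, because $\gamma$ contains a bracket of $j$. Its length is at most
$$(2k+2)nh+2h\le C.$$
It is therefore valid and not critical. Since $f$ contained a complete long interval, the number of critical intervals has decreased. This is again a contradiction.

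Hence fewer than $(n+2)^{k+1}$ long intervals close in the segment. Summing over the segments and the transitions between them gives at most $N$ critical intervals. ∎

### B.3 Proof of Lemma 3

Define
$$E=\Lambda(B+1),\qquad S=n(4E+1)^k,\qquad K=E(8E+2)S,\qquad m_0=8\Lambda+(2k+2)n.$$
For $m\ge m_0$, put $H=Em$ and $\theta=\lfloor m/3\rfloor$. Then $\theta\ge m/4$, the integer $H$ is a multiple of $\Lambda$, and $H\ge t_j+m$ for every $j$.

Let $\pi$ be a $t$-valid accepting path of duration $d$. Write $\pi=\beta_1\cdots\beta_s\beta_\infty$, where each *block* $\beta_1,\dots,\beta_s$ has duration $H$ and $\beta_\infty$ has duration $r<H$.

**Signatures.** At a cut, the *age* of an open channel is the number of ticks since it was opened, capped at $H$. The *signature* of the cut consists of the state and of $\lfloor\text{age}/\theta\rfloor$ for each open channel. There are at most $S$ signatures.

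The ages after a block depend only on that block. Indeed, an open channel was either opened inside the block, or has been open throughout it and has age $H$.

Form a graph on the signatures, with an edge labeled $\beta_i$ from the signature before $\beta_i$ to the signature after it. Take any walk from the first signature of $\pi$ to the one just before $\beta_\infty$. Its labels, followed by $\beta_\infty$, form an accepting path $\pi'$. At the start of each block of $\pi'$, and of $\beta_\infty$, the ages differ by less than $\theta$ from those at the start of the same factor in $\pi$.

**Rearranging costs less than $\theta$.** An interval of $\pi'$ inside one of these factors has the same length as in $\pi$. Consider a $j$-interval that was opened earlier and closes after $b$ ticks of such a factor. Let $a$ and $a'$ be the ages of $j$ at the start of that factor in $\pi$ and in $\pi'$.

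- If $j$ is lower, then $a+b\ge t_j$, and this holds also when $a=H$. The new length is at least $a'+b>t_j-\theta$.
- If $j$ is upper, then $a+b\le t_j$. Hence $a'<t_j+\theta<H$, so $a'$ is not capped. The new length is $a'+b<t_j+\theta$.

**Approaching $d'$.** Since $d\ge Km$, we have $s\ge S$, so the walk given by $\pi$ repeats a vertex. Some vertex on it therefore lies on a closed walk of length $c\in[1,S]$. Join this vertex to the two end signatures by shortest walks, of total length $s_0\le2S-2$. This gives admissible walks of every length $s_0+ec$ with $e\ge0$.

Choose the largest such length $s'$ with $s'H+r\le d'$. It exists because $d'\ge Km\ge2SH$. The deficit $\Delta=d'-s'H-r$ satisfies
$$0\le\Delta<SH,\qquad \Lambda\mid\Delta,\qquad s'>d'/H-S-1\ge8ES.$$
Let $\pi'$ be the corresponding path.

**Removing the deficit.** All lower intervals of $\pi$ have length at least $m>(2k+1)n$. By Lemma 1, each block contains a cycle without lower brackets whose duration is at most $n$ and positive, and hence divides $\Lambda$. By repeating this cycle, we can add to the block any multiple of $\Lambda$ up to $\theta$. The largest such multiple is at least $\theta-\Lambda\ge m/8$.

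Since $s'm/8\ge SH>\Delta$, we can distribute exactly $\Delta$ over the blocks of $\pi'$. The resulting accepting path has duration $d'$.

No lower bracket is added, so lower intervals can only grow. Their lengths remain greater than $t_j-\theta$.

Let $j$ be upper. Repeating a cycle that contains a bracket of $j$ preserves the lengths of the existing $j$-intervals. It creates only intervals of length at most $2n\le m\le t_j$. Repeating a cycle without such a bracket adds at most $\theta$ to the $j$-interval that contains it, if there is one. An upper interval of $\pi'$ has length less than $H$, so it contains the chosen cycles of at most two blocks. Its final length is thus less than $t_j+3\theta\le t_j+m$.

The path is $t^{+m}$-valid. ∎

### B.4 Proof of Theorem 2

**Reduction to bracket automata.** Add a clock that is never reset to $\mathcal A^{\rm priv}$ and to $\mathcal A^{\rm pub}$, and apply Proposition 1. Make the output brackets silent, and separate the final states with $\varphi=0$ from those with $\varphi>0$. Each of $\mathrm{Priv}(v)$ and $\mathrm{Pub}(v)$ then has the form
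$$D_0(v)\cup\bigl(D_1(v)+(0,1)\bigr),$$
where $D_0(v)$ and $D_1(v)$ are duration sets of bracket automata. It suffices to treat each of these four automata with error $\varepsilon/4$, and to intersect the four resulting sets.

Take one of them, fix its channels with constant terms, and abbreviate $D(t(v))$ to $D(v)$. Let $n$, $k$ and $\Lambda=n!$ refer to the resulting automaton.

All remaining terms are nonconstant. By Definition 2 and item 2 of Proposition 1, replacing $v$ by $v+mu$ raises each upper threshold by at least $m$ and lowers each lower threshold by at least $m$. In particular, $D(v)\subseteq D(v+u)$ whenever both valuations lie in $\mathbb N^M$.

**Regular valuations.** Let $a\ge1$ bound, for each term, the sum of the absolute values of its coefficients and of its constant. Fix an integer $A\ge2$, to be chosen later. Call $v$ *$m$-regular* if
$$v\in[m,Am]^M\qquad\text{and}\qquad|t_j(v)|\ge(a+1)m\ \text{ for all }j.$$

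For such a $v$, the three valuations $v-mu$, $v$ and $v+mu$ lie in $\mathbb N^M$. Each threshold has the same sign at all three, and its absolute value lies in $[m,Bm]$, where $B=a(A+1)$.

For each sign pattern, fix the channels with negative thresholds. This adds no states. Lemma 3 therefore provides constants $K$ and $m_0$ that work for all sign patterns.

**Good valuations.** For $w\in\mathbb N^M$, let
$$R_m(w)=\{d\bmod\Lambda\mid d\in D(w),\ Km\le d<Km+\Lambda\}.$$
Call $v$ *$m$-good* if $m\ge m_0$, $v$ is $m$-regular, and $R_m(v-mu)=R_m(v+mu)$.

By Lemma 2 applied with $K+1$, this condition is definable in $(v,m)$. So is the relation $d\in D(v)$ for $m$-good $v$ and $d<Km$. Let $G$ be the semilinear set of valuations that are $m$-good for some $m$.

We claim that, for $m$-good $v$ and $d\ge Km$,
$$d\in D(v)\iff d\bmod\Lambda\in R_m(v-mu).\tag{2}$$

If $d\in D(v)$, apply Lemma 3 at $v$, with the $d'\in[Km,Km+\Lambda)$ that is congruent to $d$. It gives $d'\in D(v+mu)$. The residue of $d$ thus belongs to $R_m(v+mu)=R_m(v-mu)$.

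Conversely, suppose that this residue belongs to $R_m(v-mu)$. Apply Lemma 3 at $v-mu$ to a duration witnessing it. This gives $d\in D(v)$, and proves (2).

Quantifying existentially over $m$, we conclude that $d\in D(v)$ is definable on $G$.

**Density.** Fix $m\ge m_0$ and put $V=(Am+1)^{M-1}$. We count the points of $[0,Am]^M$ that are not $m$-good.

- At most $MmV$ points have a coordinate smaller than $m$.
- For each $j$, at most $2(a+1)mV$ points satisfy $|t_j(v)|<(a+1)m$. To see this, fix all coordinates except one that has a nonzero coefficient.
- At most $MV$ lines $w+\mathbb Zu$ meet the box, since the last point of such a line in the box lies on one of $M$ facets. Along the part of a line inside $\mathbb N^M$, the sets $R_m$ form an increasing chain of subsets of $\mathbb Z/\Lambda\mathbb Z$. They change at most $\Lambda$ times, and each change prevents at most $2m$ regular points from being good. This accounts for at most $2\Lambda mMV$ points.

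The proportion of points that are not $m$-good is therefore at most $c/A$, where
$$c=M+2k(a+1)+2\Lambda M.$$
This constant does not depend on $A$ or $m$. The set $G$ has a density because it is semilinear, and letting $m$ grow shows that this density is at least $1-c/A$. Choose $A\ge4c/\varepsilon$. ∎

### B.5 Proof of Proposition 4

Reachability is undecidable for PTAs with one integer parameter $p$, no invariants, and guards that compare clocks with $p$ or with constants [BBLS15]. Given such a PTA $\mathcal A$, obtain $\mathcal A'$ by replacing $p$ with $p^-$ in lower bounds and with $p^+$ in upper bounds.

Add a parameter $r$, a clock $y$ that is never reset, and a clock that is reset every two time units. The latter lets us require that a run end at an even, or at an odd, integer time. Build an L/U-PTA with three branches, chosen at time $0$.

1. A private branch simulates $\mathcal A'$ up to its target, and then stops at any even time.
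2. A private branch takes an edge guarded by $p^-<y\le p^+$, and then stops at any odd time.
3. A public branch stops at any even time with $y\ge r$.

The public durations are even and form a nonempty set. Full opacity therefore forces $p^+\le p^-$, and forces the target of $\mathcal A'$ to be reachable. The target of $\mathcal A$ is then reachable with $p=p^-$.

Conversely, suppose that $\mathcal A$ reaches its target for some $p$. Take $p^-=p^+=p$, and let $r$ be the least duration of the first branch. This valuation is fully opaque. ∎

### B.6 Proof of Proposition 5

It is undecidable whether a finite system of equations of the forms $a=1$, $a+b=c$ and $ab=c$ has a solution in positive integers [Mat70].

Take a parameter $\eta$, and two parameters $n_a,p_a$ for each unknown $a$. Write $\nu_a=\lfloor n_a\rfloor+1$. Consider the following conditions:

- $\eta>0$, and $p_a<1$ and $p_a=\nu_a\eta$ for each unknown $a$;
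- $p_a=\eta$ for each equation $a=1$;
- $p_c=p_a+p_b$ for each equation $a+b=c$;
- $p_c=\nu_ap_b$ for each equation $ab=c$.

If these conditions hold, then $(\nu_a)$ solves the system. Conversely, any solution yields rational parameters that satisfy them, by taking $\eta$ small enough.

Let $T$ be twice the number of conditions. We express each condition as an equality $X=Y$, where $X$ and $Y$ are duration sets of U-PTAs and are contained in $T\mathbb N+[0,1]$.

- For $\eta>0$, take $X=\{0\}\cap[0,\eta)$ and $Y=\{0\}$.
- For $q<1$, take $X=[0,1)\cup([0,q]\cap[0,1])$ and $Y=[0,1)$.
- For $q=s$, where $q<1$ and $s$ is a sum of parameters, take $X=[0,q]\cap[0,1)$ and $Y=[0,s]\cap[0,1)$.

It remains to express $q=\nu_ap$, given $q<1$. Let
$$F=\bigcup_{j<\nu_a}\bigl(jT+[0,1)\bigr),\qquad W=\bigcup_{j\le\nu_a}\bigl(jT+[0,1)\bigr),$$
where $j$ ranges over $\mathbb N$, and take
$$X=F\cup\Bigl(W\cap\bigcup_{i\ge0}[iT,\,i(T+p)]\Bigr),\qquad Y=F\cup\bigl(W\cap(T\mathbb N+[0,q])\bigr).$$
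These sets can differ only in the window $\nu_aT+[0,1)$. After translation to $0$, their parts in that window are $[0,\nu_ap]\cap[0,1)$ and $[0,q]$. They are equal exactly when $q=\nu_ap$.

To produce $F$ or $W$, use a clock $y$ that is not reset, and a self-loop that resets a clock $z$ when $z=T$. Guard this loop by $y\le Tn_a$ for $F$, and by $y\le Tn_a+T$ for $W$. Exit when $z<1$. For the intersection in $Y$, add $z\le q$ to the exit guard. For the intersection in $X$, add a self-loop that is guarded by $T\le x\le T+p$ and resets $x$, and add $x=0$ to the exit guard. Unions are obtained by nondeterministic choice. Parameters occur only in upper bounds, and with nonnegative coefficients.

Finally, number the conditions $0,\dots,T/2-1$. For condition $i$, wait exactly $2i$ time units and reset all clocks. Then run the automaton for its set $X$ on a private branch, or the automaton for its set $Y$ on a public branch. Different conditions occupy the disjoint sets $2i+T\mathbb N+[0,1]$. The resulting three-clock U-PTA is therefore fully ET-opaque exactly when all the conditions hold. ∎
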